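\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Gt}{\mathcal{G}_{\rm t}}
\newcommand{\bch}{\beta_{\rm ch}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{The Critical Temperature of a Quenched Amorphous Ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a ferromagnet with real-valued, possibly unbounded, spins placed at the points of a Poisson process in $\R^d$, $d\geq2$. Its tempered Gibbs states are known to be multiple at supercritical densities and low temperatures. Under the same hypotheses we prove that: (a) a non-random critical curve separates uniqueness from multiplicity, and uniqueness holds at high temperatures for every density; (b) at high density the curve is asymptotic to the Curie--Weiss transition point, also when that transition is of first order; (c) near the percolation threshold it is asymptotic to the temperature at which the probability of a domain wall in a one-dimensional chain equals the excess density.
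\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Consider particles frozen at the points of a Poisson configuration $\gamma\subset\R^d$, $d\geq2$, of density $\lambda$. The particle at $x$ carries a spin $\sigma_x\in\R$ with a priori law $\chi$, and a pair of particles has energy $-\phi(|x-y|)\sigma_x\sigma_y$. This is the \emph{amorphous ferromagnet} of Daletskii, Kondratiev, Kozitsky and Pasurek \cite{DKKP}. We keep their hypotheses and take the range of the interaction as the unit of length. Thus $\phi$ is measurable, vanishes on $(1,\infty)$, and satisfies $0<\phi_*\leq\phi<\phi^*<\infty$ on $[0,1]$. The probability measure $\chi\neq\delta_0$ is symmetric, and
\begin{equation}\label{tail}
\int_\R e^{\varkappa|t|^u}\chi(dt)<\infty\qquad\text{for some }\varkappa>0,\ u>2 .
\end{equation}

Let $\lambda_c$ be the percolation threshold of the graph of interacting pairs. The main result of \cite{DKKP}, Theorem 3.1 there, states that for $\lambda>\lambda_c$ and large inverse temperature $\beta$ the tempered Gibbs states are almost surely multiple. Its proof yields the sufficient condition
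\begin{equation}\label{old}
a^2\phi_*\beta>\operatorname{artanh}(\lambda_c/\lambda),
\end{equation}
where the constant $a=a(\chi)$ comes from the Wells inequality. Uniqueness at high temperatures is left open in \cite{DKKP}. Our goals are:
\begin{itemize}
\item to replace \eqref{old} by a critical curve $\beta_c(\lambda)>0$, with uniqueness below it and multiplicity above it;
\item to find the exact asymptotics of $\beta_c(\lambda)$ as $\lambda\to\infty$;
\item to find the exact asymptotics of $\beta_c(\lambda)$ as $\lambda\downarrow\lambda_c$.
\end{itemize}

For diluted Ising models on a lattice, order above the percolation threshold was proved in \cite{Georgii,CCF}. Aizenman, Chayes, Chayes and Newman \cite{ACCN} located the phase boundary of diluted Ising and Potts models near the threshold by comparing them with independent percolation. That one-dimensional links govern this regime is a familiar idea in physics, see \cite{Coniglio}. Convergence of the critical point to its mean-field value is known for the Kac--Ising model \cite{CP,BZ} and for spread-out percolation \cite{Penrose}. First-order mean-field transitions were transferred to certain periodic lattice models in \cite{BCC,GM}, by reflection positivity and by Pirogov--Sinai theory. For general real-valued spins, Panagiotis and Veitch proved regularity estimates on general graphs with summable couplings \cite{PV1}, and non-triviality and sharpness of the transition on transitive graphs \cite{PV2}. We know of no earlier determination of either asymptotics for general $\chi$.

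\subsection{The overview of the results}

Put $\hat\phi=\int_{\R^d}\phi(|x|)\,dx$ and
\begin{equation}\label{v}
\Lambda(h)=\log\int_\R e^{ht}\chi(dt),\qquad v=\sup_{h>0}\frac{2\Lambda(h)}{h^2}\in(0,\infty).
\end{equation}
In Theorem \ref{main} we construct the critical curve, show that it is finite exactly for $\lambda>\lambda_c$, and prove that
\[
\beta_c(\lambda)\sim\frac1{v\hat\phi\lambda}\quad(\lambda\to\infty),\qquad
\beta_c(\lambda)\sim\bch(\lambda-\lambda_c)\quad(\lambda\downarrow\lambda_c).
\]
The number $v$ may exceed the variance of $\chi$. This happens, for example, for the Blume--Capel measure on $\{0,\pm1\}$ with $\chi(\{0\})>2/3$, and then the critical point is not found by linearizing the mean-field equation. The function $\bch(\epsilon)$ is the inverse temperature at which the weakest chain of particles has a domain wall at a given bond with probability $\epsilon$. It is evaluated in Corollary \ref{cor}. For bounded spins $\beta_c$ is an explicit multiple of $|\log(\lambda-\lambda_c)|$ to leading order, whereas for the quartic model it grows like the square root of this logarithm. In particular, \eqref{old} is of the wrong order near $\lambda_c$ whenever the spins are unbounded. We make no claim about the states on the curve itself.

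We work with the random-cluster representation of real-valued spins from \cite{GPPS,PV2}. At high density, uniqueness comes from an inequality between the relative entropies of nested boxes, which excludes metastable states. Near the threshold, we show that a long free chain is more rigid than a slightly warmer chain with large boundary spins. Both arguments end with the hole-filling iteration of elliptic regularity theory. The passage from the chain to $\R^d$ uses a variant of the domination theorem of Liggett, Schonmann and Stacey \cite{LSS}, together with the enhancement method of Aizenman and Grimmett \cite{AG}, which was adapted to the continuum in \cite{FPR}. The versions we need are proved in the Appendix.

\section{Quenched Gibbs measures}

\subsection{The underlying graph}

Distinct points $x,y\in\gamma$ are neighbors, $x\sim y$, if $|x-y|\leq1$. There is $\lambda_c\in(0,\infty)$ such that this graph almost surely has an infinite component if $\lambda>\lambda_c$, and has none if $\lambda<\lambda_c$, see \cite{MR}. The symbols $\PP,\EE$ refer to $\gamma$ and to auxiliary randomness. We use the Mecke formula and the Poisson version of Russo's formula \cite{LP}. The latter says that, for a bounded local $f$, the derivative of $\EE f$ with respect to the density in a region $U$ equals $\int_U\EE[f(\gamma\cup x)-f(\gamma)]\,dx$.

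We write $B_r(x)$ for closed balls, $B_r=B_r(0)$, and $\|\cdot\|$ for the maximum norm. The \emph{cells} are the cubes $Q_i=i+[-\frac12,\frac12)^d$, $i\in\Z^d$, and $N_i=|\gamma\cap Q_i|$. Each cell is divided into \emph{subcells} of side $1/2d$. Points in equal or touching subcells are neighbors. For $M\geq1$, the cell $Q_i$ is \emph{$M$-regular} if $N_j\leq M2^{\|j-i\|}$ for all $j$. By the Borel--Cantelli lemma, for almost all $\gamma$ every $Q_i$ is $M$-regular with $M=C(\gamma)\log(2+\|i\|)$.

Positive constants $c,C$ may change from line to line. They depend on the model and on the auxiliary parameters fixed in a proof, but not on $\lambda$, $\beta$ or the volume, unless this is indicated.

\subsection{The Gibbs specification}

Take a finite set $V$ of vertices of a graph, couplings $K_{xy}\geq0$ on the edges that meet $V$, and boundary values $\bar\sigma$ outside $V$. The Gibbs law in $V$ is proportional to
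\begin{equation}\label{gibbs}
\exp\Big(\sum_{\{x,y\}\cap V\neq\emptyset}K_{xy}\sigma_x\sigma_y\Big)\prod_{x\in V}\chi(d\sigma_x).
\end{equation}
It is called \emph{free} if $\bar\sigma=0$. By the FKG inequality it is stochastically increasing in $\bar\sigma$. On $\gamma$ we take $K_{xy}=\beta\phi(|x-y|)$. As in \cite{DKKP}, we fix $\alpha>0$ and let $\Gt(\beta|\gamma)$ be the set of probability measures on $\R^\gamma$ that have the conditional laws \eqref{gibbs} and under which $\sum_x\sigma_x^2e^{-\alpha|x|}<\infty$ almost surely.

Given $\sigma$, declare each edge \emph{open} independently with probability $1-\exp(-2K_{xy}(\sigma_x\sigma_y)_+)$. Let $\omega$ be the set of open edges and $\xi=|\sigma|$. Given $\xi$, the signs form an Ising model with couplings $K_{xy}\xi_x\xi_y$, and $\omega$ is its random-cluster configuration \cite{Grimmett}. In particular, given $(\xi,\omega)$, the clusters that miss the boundary carry independent fair signs. The following facts are standard, cf.\ \cite{GPPS,PV2}.

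\begin{proposition}\label{mono}
Let $\bar\sigma\geq0$.
\begin{itemize}
\item[(a)] The law of $(\xi,\omega)$ is positively associated and stochastically increasing in $K$ and $\bar\sigma$. It dominates the law for any boundary values with moduli $\bar\sigma$.
\item[(b)] Let $U\subset V$. Given $\xi$ off $U$ and $\omega$ on the edges that miss $U$, the pair $(\xi,\omega)$ in $U$ dominates the free law in $U$.
\item[(c)] Given $\xi$, the configuration $\omega$ dominates independent free random-cluster configurations on any edge-disjoint subgraphs. A subgraph consisting of one edge is open with probability $\tanh(K_{xy}\xi_x\xi_y)$.
\end{itemize}
\end{proposition}

\begin{proof}
The density of $\xi$ is an Ising partition function. By the Griffiths inequalities, its logarithm has nonnegative mixed second derivatives in the variables $\xi_x,K_{xy},\bar\sigma_y$. So the law of $\xi$ is associated and increasing in $K$ and $\bar\sigma$, by the FKG--Holley inequalities \cite{Preston}. The conditional law of $\omega$ is associated, increasing in the couplings, and satisfies (c), see \cite[Chapter 3]{Grimmett}. Changing signs of boundary values amounts to conditioning on the decreasing event that no cluster joins opposite signs. This gives (a). For (b), apply the same argument to the graph in which the outer clusters are contracted, and lower to zero the couplings of the edges that leave $U$.
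\end{proof}

Next we control large spins; see \cite{PV1} for a related exploration. Put $q=\max\{4,e^{2\alpha},2^{1/(u-2)}\}$ and $K_x=\sum_yK_{xy}$. A vertex $x\in V$ is a \emph{$t$-peak} if $\xi_x>t$ and $\xi_y\leq q\xi_x$ for all $y\sim x$.

\begin{proposition}\label{peak}
There is $C_0$ such that for $t\geq C_0(1+K_x)^{1/(u-2)}$ the probability that $x$ is a $t$-peak, given all other spins, is at most $e^{-t^2}$. This remains true if the factor $e^{K_{xy}\sigma_x\sigma_y}$ of one edge at $x$ is replaced by a function lying between $\frac12e^{-K_{xy}\xi_x\xi_y}$ and $e^{K_{xy}\xi_x\xi_y}$.
\end{proposition}

\begin{proof}
Let $\chi([-t_0,t_0])\geq\frac12$, $C_0\geq t_0$ and $\xi^*=\max_{y\sim x}\xi_y$. The normalizing constant at $x$ is at least $\frac14e^{-K_x\xi^*t_0}$. At a peak $\xi^*\leq q\xi_x$, so the probability is at most $4\int_{|s|>t}e^{2qK_xs^2}\chi(ds)$. For large $C_0$ we have $(2qK_x+2)s^2\leq\varkappa|s|^u$ on the domain of integration, and \eqref{tail} gives the claim.
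\end{proof}

If $\xi_x>T$, we can \emph{climb} from $x$, passing as long as possible to a neighbor whose modulus is more than $q$ times larger. Unless we reach the boundary, we stop after some $k\geq0$ steps at a $q^kT$-peak.

Let $P_n^\gamma$ be the law of $(\sigma,\omega)$ in $\gamma\cap B_n$ with all boundary values equal to $e^{\alpha n}$. If $x\in B_{n/2}$ and $T\geq1$, the climb cannot reach the boundary, because $q^{n/2}\geq e^{\alpha n}$. Suppose also that $x$ lies in an $M$-regular cell. A vertex $y$ reached in $k$ steps then has $K_y\leq C\beta M2^k$. Hence, for $T\geq C((1+\beta)M)^{1/(u-2)}$,
\begin{equation}\label{apriori}
P^\gamma_n(\xi_x>T)\leq\sum_{k\geq0}(2k+1)^dM2^ke^{-q^{2k}T^2}\leq CMe^{-T^2}.
\end{equation}
This bound survives the modification in Proposition \ref{peak} on any family of vertex-disjoint edges. It implies that, for almost all $\gamma$,
\begin{equation}\label{moment}
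\sup_{n\geq2|x|}P_n^\gamma(\sigma_x^2)\leq C(\gamma,\beta)\log^C(2+|x|),\qquad x\in\gamma.
\end{equation}

\subsection{The question of uniqueness}

Write $A\lra A'$ if an open path joins $A$ to $A'$, and set
\[
\Theta(\lambda,\beta)=\sup_{r>0}\ \lim_{m\to\infty}\ \limsup_{n\to\infty}\ \EE P_n^\gamma(B_r\lra B_m^c).
\]
By Proposition \ref{mono}, $\Theta$ is non-decreasing in both variables.

\begin{proposition}\label{crit}
If $\Theta(\lambda,\beta)=0$, then $\Gt(\beta|\gamma)$ is almost surely a singleton. If $\Theta(\lambda,\beta)>0$, it almost surely has at least two elements.
\end{proposition}

\begin{proof}
Fix $\gamma$ satisfying \eqref{moment} and put $a_n(r)=P^\gamma_n(B_r\lra B_n^c)$. The spin laws under $P_n^\gamma$ are tight. Their limit points belong to $\Gt(\beta|\gamma)$, by \eqref{moment} and the continuity of \eqref{gibbs} in the boundary values.

Suppose that $\Gt(\beta|\gamma)$ is a singleton. Its element is then symmetric. The conditional mean of $\operatorname{sgn}\sigma_x$ given the other spins is bounded, continuous and odd. Hence $P_n^\gamma(x\lra B_n^c)=P_n^\gamma(\operatorname{sgn}\sigma_x)\to0$, and $a_n(r)\to0$ for all $r$.

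Conversely, let $\liminf_na_n(r)=0$ for all $r$. A tempered configuration is bounded by $e^{\alpha n}$ on $B_{n+1}\setminus B_n$ for all large $n$. So for $\mu\in\Gt(\beta|\gamma)$ and a bounded increasing function $f$ of the spins in $B_r$,
\[
P_n^\gamma(f(-\sigma))-o(1)\leq\mu(f)\leq P_n^\gamma(f(\sigma))+o(1).
\]
Flipping the clusters that miss the boundary shows that the two expectations differ by at most $2\|f\|_\infty a_n(r)$. Thus $\mu$ is unique.

The event of uniqueness is therefore measurable up to a null set. It is translation invariant, so its probability is $0$ or $1$. If $\Theta=0$, then $\EE a_n(r)\to0$, and Fatou's lemma gives uniqueness. If uniqueness holds almost surely, we use, for $n\geq2m+2$, the bound
\[
P_n^\gamma(B_r\lra B_m^c)\leq a_m(r)+\sum_{y\in\gamma\cap B_{m+1}}P_n^\gamma(\xi_y>e^{\alpha m}),
\]
which follows from Proposition \ref{mono}(a) by conditioning on the spins off $B_m$. By \eqref{moment}, the right-hand side tends to zero as $m\to\infty$, uniformly in $n$. Bounded convergence gives $\Theta=0$.
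\end{proof}

\section{The Phase Transition}

\subsection{The statement}

We first define $\bch$. Let $K=(K_j)_{j\in\Z}$ be couplings on the bonds $\{j,j+1\}$ of $\Z$, and let $I_\ell=\{-\ell,\dots,\ell+1\}$. Denote by $w_\ell(K)$ the probability that $\sigma_0\sigma_1\leq0$ under the free law in $I_\ell$. Given $\xi$, this probability is $(1+e^{2K_0\xi_0\xi_1})^{-1}$ if $\xi_0\xi_1>0$, and is $1$ otherwise. By Proposition \ref{mono}, $w_\ell(K)$ decreases in $\ell$ and in $K$. Put $w(K)=\lim_\ell w_\ell(K)$.

On a path of particles without chords, two consecutive edges have total length greater than $1$. This restricts the couplings that such a path can have. For $t\in[\phi_*,\phi^*]$, let $\rho(t)$ be the least $s\geq0$ such that $\{r\in(s,1]:\phi(r)\leq t\}$ is a null set. Define
\begin{gather*}
\mathcal J=\{J\in[\phi_*,\phi^*]^{\Z}:\ \rho(J_j)+\rho(J_{j+1})>1\text{ for all }j\},\\
W(\beta)=\sup_{J\in\mathcal J}w(\beta J),\qquad\bch(\epsilon)=\inf\{\beta>0:W(\beta)\leq\epsilon\}.
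\end{gather*}
Let $\phi_0$ be the essential infimum of $\phi$ on $[0,1]$. Every $J\in\mathcal J$ has $J_j\geq\phi_0$. If $\phi$ is non-increasing, then $\mathcal J$ contains all constant sequences with a value in $(\phi_0,\phi^*]$. In that case $\bch$ is determined by the homogeneous chain with coupling $\beta\phi_0$.

\begin{theorem}\label{main}
There is a non-increasing function $\beta_c:(0,\infty)\to(0,\infty]$ such that $\Gt(\beta|\gamma)$ is almost surely a singleton if $\beta<\beta_c(\lambda)$, and almost surely has at least two elements if $\beta>\beta_c(\lambda)$. It is finite if and only if $\lambda>\lambda_c$. Moreover,
\begin{equation}\label{asy}
\lim_{\lambda\to\infty}\lambda\beta_c(\lambda)=\frac1{v\hat\phi},\qquad
\lim_{\lambda\downarrow\lambda_c}\frac{\beta_c(\lambda)}{\bch(\lambda-\lambda_c)}=1 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\lambda\downarrow\lambda_c$.
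\begin{itemize}
\item[(a)] If $s=\sup\operatorname{supp}\chi\in(0,\infty]$, then $\beta_c(\lambda)/|\log(\lambda-\lambda_c)|\to1/(2\phi_0s^2)$.
\item[(b)] Let $\phi$ be non-increasing and $\chi(dt)\propto e^{-\mathcal V(t)}dt$, where $\mathcal V$ is an even polynomial with leading term $gt^u$, $g>0$, $u\geq4$. Then
\[
\beta_c(\lambda)\sim\frac{g^{2/u}}{\phi_0}\left(\frac{|\log(\lambda-\lambda_c)|}{\tau_u}\right)^{1-2/u},
\]
where $\tau_u\in(0,\infty)$ depends only on $u$ and is given in \eqref{tau}.
\end{itemize}
\end{corollary}

The theorem rests on two lemmas, proved in Sections \ref{S4} and \ref{S5}.

\begin{lemma}\label{high}
Fix $b>0$ and let $\beta=b/(\lambda\hat\phi)$. For all large $\lambda$, we have $\Theta(\lambda,\beta)=0$ if $bv<1$, and $\Theta(\lambda,\beta)>0$ if $bv>1$.
\end{lemma}

\begin{lemma}\label{low}
The function $W$ is positive and decreases to zero. For every $\delta\in(0,1)$ and all large $\beta$,
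\[
\Theta\big(\lambda_c+W(\beta),(1+\delta)^2\beta\big)>0,\qquad
\Theta\big(\lambda_c+W(\beta),(1+\delta)^{-2}\beta\big)=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\beta_c(\lambda)=\sup\{\beta:\Theta(\lambda,\beta)=0\}$. This function is non-increasing and, by Proposition \ref{crit}, separates uniqueness from multiplicity. Lemma \ref{high} gives the first limit in \eqref{asy}. By monotonicity it also gives $\beta_c(\lambda)>0$ for every $\lambda$.

By Lemma \ref{low}, for large $\beta$ we have $\beta_c(\lambda)\leq(1+\delta)^2\beta$ if $W(\beta)\leq\lambda-\lambda_c$, and $\beta_c(\lambda)\geq(1+\delta)^{-2}\beta$ otherwise. Hence $\beta_c(\lambda)<\infty$ exactly for $\lambda>\lambda_c$. Finally, $\bch(\epsilon)\to\infty$ as $\epsilon\to0$. Taking $\beta$ just above and just below $\bch(\lambda-\lambda_c)$, we obtain the second limit.
\end{proof}

\section{Proof of Lemma \ref{high}}\label{S4}

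\subsection{Uniqueness}

Let $bv<1$. Fix $b'>b$, $\delta>0$ and $\varrho<1$ with $(1+\delta)b'v<\varrho$. Note that $K_{xy}\leq C/\lambda$. Put $L=\lceil\log^2\lambda\rceil$ and $V_r=\gamma\cap[-r,r]^d$. Call $\gamma$ \emph{good} if each cell meeting $[-5L,5L]^d$ contains at most $2\lambda$ points and $K_x\leq b'$ for all $x\in V_{5L}$. By the Mecke formula and Chernoff's bound, this has probability at least $1-e^{-c\lambda}$ for large $\lambda$.

\begin{lemma}\label{box}
Let $\nu$ be the Gibbs law in $V_{4L}$ with boundary values bounded by $\lambda$. Then $\nu(V_L\lra\gamma\setminus V_{2L})\to0$ as $\lambda\to\infty$, uniformly in good $\gamma$ and in the boundary values.
\end{lemma}

\begin{proof}
Write $\chi^\otimes$ for the product measure. Let $H_r$ be the relative entropy, with respect to $\chi^\otimes$, of the marginal of $\nu$ on $V_r$. Let $\mathcal E_r$ be the exponent in \eqref{gibbs} for $V=V_r$. The normalizing constants in \eqref{gibbs} are at least $1$, by Jensen's inequality and the symmetry of $\chi$. Conditioning on the spins off $V_r$ and using convexity of the entropy, we get
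\begin{equation}\label{ent}
H_r\leq\nu(\mathcal E_r)<\infty,\qquad r\leq4L.
\end{equation}
We combine this with the inequality $\nu(f)\leq H_r+\log\chi^\otimes(e^f)$, valid for functions $f$ of the spins in $V_r$. Since $\mathcal E_{4L}\leq b'\sum_{x\in V_{4L}}(\sigma_x^2+\lambda^2)$, the choice $f=2\mathcal E_{4L}$ gives $H_{4L}\leq C\lambda^3L^d$.

For $r\leq4L-1$ we have $\mathcal E_r=\frac12\langle\sigma,A\sigma\rangle$ for a symmetric matrix $A$ indexed by $V_{r+1}$, with $\|A\|_{\rm op}\leq b'$ and $\operatorname{tr}A^2\leq C|V_{r+1}|/\lambda$. The positive part $A_+$ of $A$ therefore satisfies
\[
\operatorname{tr}A_+\leq(|V_{r+1}|\operatorname{tr}A^2)^{1/2}\leq C\sqrt\lambda L^d .
\]
Let $G$ be a centered Gaussian vector with covariance $(1+\delta)A_+$. By \eqref{v},
\[
\chi^\otimes(e^{(1+\delta)\mathcal E_r})\leq\EE\chi^\otimes(e^{\langle G,\sigma\rangle})\leq\EE e^{v|G|^2/2}
=\det(1-(1+\delta)vA_+)^{-1/2}\leq e^{C\operatorname{tr}A_+}.
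\]
Together with \eqref{ent}, this yields
\[
(1+\delta)H_r\leq H_{r+1}+C\sqrt\lambda L^d .
\]
After $L$ iterations we obtain $H_{3L}\leq C\sqrt\lambda L^d=o(\lambda)$.

Let $F$ be the event that $\sum_yK_{xy}\xi_y^2\leq\varrho$ for all $x\in V_{2L+1}$. Under $\chi^\otimes$ each of these sums has mean at most $b'v<\varrho$, and its coefficients are $O(1/\lambda)$. So $\chi^\otimes(F^c)\leq e^{-c\lambda}$ by Chernoff's bound, and
\[
\nu(F^c)\leq(H_{3L}+\log2)/(c\lambda)\to0.
\]

Now fix $\xi\in F$. The conditional probability that $x\lra\gamma\setminus V_{2L}$ is at most $m_x$, the magnetization of the Ising model in $V_{2L}$ with couplings $K_{xy}\xi_x\xi_y$ and plus boundary. We put $m_y=1$ off $V_{2L}$. Griffiths' mean-field bound \cite{Griffiths} says that $m_x\leq\sum_y\tanh(K_{xy}\xi_x\xi_y)m_y$ on $V_{2L}$. Thus $m_x\leq\xi_xg_x$, where $g_x=\sum_yK_{xy}\xi_ym_y$. It follows that $g_x\leq\varrho\max_{y\sim x}g_y$ on $V_{2L-1}$, while $g_x\leq\sqrt{b'\varrho}$ on $V_{2L}$ by the Cauchy--Schwarz inequality. Hence $g_x\leq C\varrho^L$ on $V_L$. If $x\in V_L$ has a neighbor, the constraint at that neighbor gives $\xi_x^2\leq C\lambda$. Therefore $\sum_{x\in V_L}m_x\leq C\lambda^{3/2}L^d\varrho^L\to0$.
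\end{proof}

We finish by a Peierls argument. Fix $r$, take $m$ large, and then $n$ large. For $k\geq1$, and for $z\in\Z^d$ such that the \emph{block} $Lz+[-L/2,L/2)^d$ meets $B_{m+1}$, put $\Delta_{z,k}=Lz+[-10kL,10kL]^d$.

Call $(z,k)$ a \emph{defect of the first kind} if a cell contained in $\Delta_{z,k}$ has more than $2^k\lambda$ points, or if $k=1$ and $\gamma-Lz$ is not good. If it is not of the first kind, call it a \emph{defect of the second kind} in either of the following cases:
\begin{itemize}
\item there is a $q^{k-1}\lambda$-peak in $Lz+[-5kL,5kL]^d$;
\item $k=1$, the boundary spins of $Lz+[-4L,4L]^d$ are bounded by $\lambda$, and the crossing of Lemma \ref{box}, translated by $Lz$, occurs.
\end{itemize}
Let $\epsilon>0$ be small and $\lambda$ large. A defect of the first kind depends only on $\gamma\cap\Delta_{z,k}$ and has probability at most $\epsilon^k$. A defect of the second kind is determined inside $\Delta_{z,k}$. By Proposition \ref{peak} and Lemma \ref{box}, for every $\gamma$ its $P_n^\gamma$-probability is at most $\epsilon^k$, given the spins and edges outside $\Delta_{z,k}$. So, if the boxes $\Delta_{z_i,k_i}$ are disjoint, all the $(z_i,k_i)$ are defects with averaged probability at most $\prod_i2\epsilon^{k_i}$.

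Suppose that $B_r\lra B_m^c$. Every block $z$ visited by the path gives a defect $(z,k)$ for some $k$. Indeed, the crossing occurs, and if some boundary spin exceeds $\lambda$ we climb from it. Select disjoint boxes among these defects greedily, the largest first. Their threefold dilations cover the path. We thus find defects $(z_1,k_1),\dots,(z_j,k_j)$ with disjoint boxes and
\[
\|z_1\|\leq r+30k_1,\qquad\|z_{i+1}-z_i\|\leq30(k_i+k_{i+1}),\qquad\sum_ik_i\geq c(m-r)/L.
\]
Summing over all such sequences,
\[
\EE P_n^\gamma(B_r\lra B_m^c)\leq C(r)\,2^{-c(m-r)/L}\sum_{j\geq1}\Big(\sum_{k\geq1}Ck^{2d}(2\epsilon)^k\Big)^j .
\]
The series converges for small $\epsilon$, so $\Theta=0$.

\subsection{Multiplicity}

Let $bv>1$, and choose $h>0$ with $\Lambda(h)>h^2/2b$. This inequality persists if $\chi$ is conditioned on a large interval $[-S,S]$. By association, such conditioning only lowers $\omega$. We may thus assume that the spins are bounded.

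The tilted law $e^{ht-\Lambda(h)}\chi(dt)$ has mean $\bar m=\Lambda'(h)$ and relative entropy
\[
I=h\bar m-\Lambda(h)<h\bar m-h^2/2b\leq b\bar m^2/2 .
\]
Fix $\delta>0$ and an integer $L$ with $(1-\delta)(1-2/L)^db\bar m^2/2>I$. Split $\gamma$ into a process $\gamma^1$ of density $(1-\delta)\lambda$ and $2d$ \emph{auxiliary} processes of density $\delta\lambda/2d$, all independent. Tile $\R^d$ by boxes $\Delta_z$, $z\in\Z^d$, of side $L$, each a union of cells.

Consider the free law on $\gamma^1\cap\Delta_z$, with exponent $\mathcal E$ and normalizing constant $Z$. The variational principle and the law of large numbers show that, with probability tending to one, the box has at most $C\lambda$ points and
\[
\log Z\geq\bar m^2\sum_{\{x,y\}\subset\gamma^1\cap\Delta_z}K_{xy}-I\,|\gamma^1\cap\Delta_z|\geq2c\lambda .
\]
Then $\mathcal E>c\lambda$ with Gibbs probability at least $1-e^{-c\lambda}$. Define the mass of a set $\mathcal C$ as $\xi(\mathcal C)=\sum_{x\in\mathcal C}\xi_x$. The clusters have independent fair signs, so the conditional mean of $\mathcal E^2$ given $(\xi,\omega)$ is at most
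\[
C\lambda^{-2}\Big(\sum_{\mathcal C}\xi(\mathcal C)^2\Big)^2\leq C\max_{\mathcal C}\xi(\mathcal C)^2,
\]
where $\mathcal C$ runs over the clusters. By Chebyshev's inequality, the heaviest cluster of the box has mass at least $\epsilon\lambda$ with probability at least $1-C\epsilon^2-o(1)$. Here $C$ does not depend on $\epsilon$.

By Proposition \ref{mono}(a),(c), in the boxes contained in $B_n$ the configuration $\omega$ dominates the following one. Take independent free configurations on the sets $\gamma^1\cap\Delta_z$ and independent $\chi$-distributed spins at the auxiliary points. Then open each edge with an auxiliary endpoint independently with probability $\tanh(K_{xy}\xi_x\xi_y)\geq c\,\xi_x\xi_y/\lambda$.

Each box assigns a different auxiliary process to each of its $2d$ bonds in $\Z^d$. Call a bond $\{z,z'\}$ \emph{good} if the heaviest clusters of the two boxes are joined through the auxiliary points assigned to it. Suppose that both clusters have mass at least $\epsilon\lambda$. Each then has mass at least $c\epsilon\lambda$ in some subcell. Join these two subcells by a sequence of distinct touching subcells in $\Delta_z\cup\Delta_{z'}$, and fix $a>0$ with $\chi([a,\infty))>0$.

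If a set has mass at least $c'\lambda$ in one subcell of the sequence, then the auxiliary points with $\xi\geq a$ in the next subcell are joined to it independently, with probabilities bounded below. So those that are joined have mass at least $c''\lambda$, with probability tending to one. After a bounded number of steps we reach the last subcell, where for the same reason one of these points is joined to the second cluster.

Thus a bond is good with probability at least $1-C\epsilon^2-o(1)$. Vertex-disjoint sets of bonds are independent. For small $\epsilon$ and large $\lambda$ the good bonds percolate \cite{LSS}, and hence $\Theta>0$. \qed

\section{Proof of Lemma \ref{low}}\label{S5}

Throughout this section $\delta\in(0,1)$ is fixed, $\beta$ is large, and $\ell=\lceil\log^2\beta\rceil$. In particular, $e^{C\ell^d}=e^{o(\beta)}$. Let $\mathbb G$ be the finite set of the numbers $\phi^*(1+\delta)^{-k}$, $k\geq0$, that lie in $[\phi_*,\phi^*]$. \emph{Rounding} $t\in[\phi_*,\phi^*]$ means replacing it by the least element of $\mathbb G$ that is not smaller. This increases $t$ by a factor of at most $1+\delta$.

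\subsection{The chain}

Let $\psi_\ell^T(K)$ be the probability that the bond $\{0,1\}$ is closed under the Gibbs law in $I_\ell$ with both boundary values equal to $T$. For the free chain it is the mean of $1-\tanh(K_0\xi_0\xi_1)$, so
\begin{equation}\label{wpsi}
w_\ell(K)\leq\psi_\ell^0(K)\leq2w_\ell(K).
\end{equation}

\begin{lemma}\label{chain}
Fix $A\geq2+1/(u-2)$ and put $T=\beta^A$. For all large $\beta$ and all $K\in[\beta\phi_*,\beta\phi^*]^\Z$,
\begin{gather}
e^{-\beta^{3A}}\leq\tfrac14\psi_\ell^T(K)\leq w(K),\label{ch1}\\
\psi^0_\ell((1+\delta)K)\leq e^{-c\beta}\psi_\ell^T(K).\label{ch2}
\end{gather}
\end{lemma}

\begin{proof}
In a long free chain, climbing and Proposition \ref{peak} show that $\xi_{-\ell-1},\xi_{\ell+2}\leq T$ with probability at least $\frac12$. By Proposition \ref{mono}(a), $\psi^0_{\ell'}(K)\geq\frac12\psi^T_\ell(K)$ for all $\ell'>\ell$. With \eqref{wpsi}, this gives the second inequality in \eqref{ch1}.

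In $I_\ell$ with boundary values $T$, the largest modulus is a $T$-peak if it exceeds $T$. So $\max_j\xi_j\leq T$ with probability tending to one. Hence $\psi_\ell^T(K)\geq\frac12e^{-2\beta\phi^*T^2}$, which gives the first inequality. Fix $a>0$ with $\chi([a,\infty))>0$. Since $\xi$ dominates the product law, the set
\[
F=\{\xi:\ \xi_0,\xi_1\geq a,\ \max\nolimits_j\xi_j\leq T\}
\]
has probability at least $c$.

For $\xi\in[0,\infty)^{I_\ell}$, extended by $T$ at the two boundary sites, let
\[
\mathcal H^T_K(\xi)=\sum_jK_j\xi_j\xi_{j+1},\qquad\check{\mathcal H}^T_K(\xi)=\mathcal H^T_K(\xi)-2K_0\xi_0\xi_1 .
\]
Let $Z^T_K$ and $\check Z^T_K$ be the integrals of their exponentials with respect to the a priori law of the moduli. A closed bond has the weight $e^{-K_0\xi_0\xi_1}$. Replacing all spins by their moduli, or keeping only nonnegative spins, we find
\begin{equation}\label{ratio}
\psi_\ell^T(K)=e^{O(\ell)}\check Z^T_K/Z^T_K .
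\end{equation}
The same holds with $T$ replaced by $0$. Likewise, restricting the integral $Z_K^T$ to $F$ changes it by a factor $e^{O(\ell)}$.

Put $K'=(1+\delta)K$. Take $\xi\in F$ and any $\xi'\in[0,\infty)^{I_\ell}$. Let $D_j=(\xi_j-\xi'_j)_+$ and
\[
g_k=1+\delta\sum_{0<|j|\leq k}K_jD_jD_{j+1},\qquad0\leq k\leq\ell .
\]
We have $g_0=1$ and $g_\ell\leq1+2\ell\beta\phi^*T^2<(1+\delta)^\ell$. So there is a first $k<\ell$ with $g_{k+1}\leq(1+\delta)g_k$. Exchange $\xi_j$ and $\xi'_j$ at the sites $j\in I_k$ where $D_j>0$. The resulting pair $(\zeta,\zeta')$ equals $(\xi\wedge\xi',\xi\vee\xi')$ on $I_k$. We estimate, bond by bond, the gain
\[
\check{\mathcal H}^T_K(\zeta)+\mathcal H^0_{K'}(\zeta')-\mathcal H^T_K(\xi)-\check{\mathcal H}^0_{K'}(\xi').
\]
The middle bond contributes at least $\delta K_0\xi_0\xi_1$, because $\zeta\leq\xi'$ and $\zeta'\geq\xi$ on $I_k$. For $0<|j|\leq k$, the rearrangement inequality shows that bond $j$ contributes at least
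\[
\delta K_j(\zeta'_j\zeta'_{j+1}-\xi'_j\xi'_{j+1})\geq\delta K_jD_jD_{j+1}.
\]
A bond $j=\pm(k+1)$, with inner site $i$ and outer site $i'$, contributes $D_i(K_j'\xi'_{i'}-K_j\xi_{i'})\geq-K_jD_jD_{j+1}$. The other bonds contribute nothing. The gain is therefore at least
\[
\delta K_0a^2+(g_k-1)-(g_{k+1}-g_k)/\delta\geq\delta\beta\phi_*a^2-1 .
\]
There are at most $2^{2\ell+2}$ possible sets of exchanged sites, and each exchange preserves the product measure. Integration gives
\[
Z_K^T\check Z^0_{K'}\leq e^{-\delta\beta\phi_*a^2+O(\ell)}\check Z^T_KZ^0_{K'},
\]
and \eqref{ch2} follows from \eqref{ratio}.
\end{proof}

The lemma, with the smallest allowed $A$, implies that for large $\beta$
\begin{equation}\label{W}
e^{-\beta^C}\leq W(\beta)\leq e^{-c\beta}.
\end{equation}
This proves the first assertion of Lemma \ref{low}.

\subsection{Multiplicity}

We need two facts that are proved in the Appendix. The first has the advantage over the theorem of \cite{LSS} that the density is not raised to a small power.

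\begin{proposition}\label{lss}
Let $(X_i)$ be $\{0,1\}$-valued variables indexed by a finite subset of $\Z^d$. Put $D=(2k+1)^d$, and suppose that for all $i$
\[
\PP(X_i=1\mid X_j,\ \|j-i\|>k)\leq\epsilon\leq1/(32D^2).
\]
Then $X$ can be coupled with independent Bernoulli variables $Y_j$ of parameter $10D\epsilon$ so that each $i$ with $X_i=1$ is within distance $2k$ of some $j$ with $Y_j=1$.
\end{proposition}

\begin{proposition}\label{holes}
Let $\lambda=\lambda_c+\epsilon$, $0<\epsilon\leq1$, and $R\geq1$. Let $Y_j$ be independent Bernoulli variables of parameter $p$, independent of $\gamma$. Empty all cells $Q_i$ such that $\|i-j\|\leq R$ for some $j$ with $Y_j=1$. There is $C=C(d)$ such that, if $p\leq e^{-CR^d}\epsilon$, the probability that the remaining graph joins $B_1$ to $B_m^c$ is bounded below by a positive number independent of $m$.
\end{proposition}

We work at density $\lambda_c+W(\beta)$ and inverse temperature $(1+\delta)^2\beta$. For each pair of subcells joined by an edge of $\gamma$, choose one such edge, and let $\gamma'$ be the set of all chosen endpoints. Then $\gamma'$ has at most $C$ points per cell. Every path in $\gamma$ can be replaced by a path in $\gamma'$ through the same subcells.

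Consider a chordless path in $\gamma'$ with $2\ell+1$ edges, of lengths $r_j$, $|j|\leq\ell$. Let $J_j$ be the rounding of $\phi(r_j)$ for $|j|\leq\ell$, and $J_j=\phi^*$ otherwise. Since $\mathbb G$ is finite, almost surely $r_j\leq\rho(J_j)$ for all edges. As $r_j+r_{j+1}>1$, we get $J\in\mathcal J$. The actual couplings of the path are at least $(1+\delta)\beta J_j$. By Proposition \ref{mono}(b) and Lemma \ref{chain}, given all edges that miss the path, its middle edge is closed with probability at most $4e^{-c\beta}W(\beta)$.

Fix $m$ and take $n$ large. For the cells meeting $B_{m+2}$, put $X_i=1$ if some closed edge with an endpoint in $Q_i$ is the middle edge of such a path, and $X_i=0$ otherwise. Given $\gamma$, Proposition \ref{lss} applies under $P_n^\gamma$, with $k=\ell+2$ and $\epsilon=Ce^{-c\beta}W(\beta)$. The conditional law of the resulting field $Y$ does not depend on $\gamma$, so $Y$ is independent of $\gamma$. Its parameter is at most $C\ell^de^{-c\beta}W(\beta)$, and so Proposition \ref{holes} applies with $R=2k$.

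Hence, with probability bounded below uniformly in $m$ and $n$, some path in $\gamma'$ goes from $B_2$ to $B_{m-1}^c$ and visits only cells with $X_i=0$. A shortest such path is chordless. So all its edges, except possibly the first $\ell$ and the last $\ell$, are open. This proves that $\Theta>0$.

\subsection{Uniqueness}

After renaming $\beta$, we have to show that $\Theta(\lambda_c+\epsilon,\beta)=0$ for $\epsilon=W((1+\delta)^2\beta)$. Put $M=C_1\log(1/\epsilon)$, with a large constant $C_1$ chosen below. By \eqref{W}, $M\leq\beta^C$. Fix $A$ so large that, for $T=\beta^A$, the bound \eqref{apriori} applies in $2M$-regular cells and is less than $\frac14$.

Choose $J'\in\mathcal J$ with $w((1+\delta)^2\beta J')\geq\epsilon/2$, and let $J\in\mathcal J$ be its rounding. By \eqref{ch2} and \eqref{wpsi},
\begin{equation}\label{p}
p:=\tfrac14\psi_\ell^T(\beta J)\geq\tfrac18e^{c\beta}\epsilon .
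\end{equation}

We now describe pieces of $\gamma$ that realize this chain. Fix $\eta\in(0,0.01)$ such that $3\eta<\rho(t)+\rho(t')-1$ whenever $t,t'\in\mathbb G$ and the right-hand side is positive. In particular, $\rho(J_j)>3\eta$. With $e^{(1)}$ denoting the first coordinate of $e$, the sets
\[
E_j=\{e\in\R^d:\ |e|\leq1,\ \phi(|e|)\leq J_j,\ e^{(1)}>\rho(J_j)-\eta\}
\]
have volume at least $c$. A \emph{thread} at a site $z\in10\ell\Z^d$ is a path $x_{-\ell-1},\dots,x_{\ell+2}$ in $\gamma$ such that
\begin{equation}\label{thread}
|x_0-z|<\eta,\qquad x_{j+1}-x_j\in E_j\quad\text{for all }|j|\leq\ell+1,
\end{equation}
and such that the \emph{inner} vertices $x_j$, $j\in I_\ell$, have exactly two neighbors in $\gamma$. Every increment has first coordinate above $2\eta$, and two consecutive increments have first coordinates with sum above $1+\eta$. So each site carries at most one thread. Threads at different sites are disjoint.

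Fix $r<m$. Call a site \emph{eligible} if $r+2\ell<|z|<m-2\ell$, and \emph{mark} the eligible sites independently with probability $p$. The \emph{cut graph} is obtained by deleting the middle edge $\{x_0,x_1\}$ of each thread at a marked site. Let $\theta_m(\lambda,p)$ be the probability that it joins $B_r$ to $B_m^c$. A self-avoiding path from $B_r$ to $B_m^c$ that uses the middle edge of a thread at an eligible site contains the whole thread. It follows that the event just defined is increasing in $\gamma$. The next statement is proved in the Appendix.

\begin{proposition}\label{ag}
There is $C$, independent of $J$, $\ell$ and $r$, with the following property. If $\ell$ is large, $0<\epsilon\leq\lambda_c/2$ and $e^{C\ell^d}\epsilon\leq p\leq\frac12$, then $\theta_m(\lambda_c+2\epsilon,p)\to0$ as $m\to\infty$.
\end{proposition}

In view of \eqref{p}, it remains to prove that, at density $\lambda=\lambda_c+\epsilon$ and for large $n$,
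\begin{equation}\label{goal}
\EE P_n^\gamma(B_{r-1}\lra B_{m+1}^c)\leq\theta_m(\lambda_c+2\epsilon,p).
\end{equation}

\emph{Step 1: closing the threads.} Call a thread \emph{regular} if its inner vertices lie in $M$-regular cells. Its ends then lie in $2M$-regular cells. Fix $\gamma$. For each regular thread at an eligible site $z$, let $X_z$ be the indicator that its middle edge is closed and an independent fair coin shows heads.

Conditioning on all $X_{z'}$, $z'\neq z$, replaces the factors of the other middle edges by
\[
\tfrac12e^{-K_{xy}\xi_x\xi_y}\qquad\text{or}\qquad e^{K_{xy}\sigma_x\sigma_y}-\tfrac12e^{-K_{xy}\xi_x\xi_y}.
\]
So \eqref{apriori} still holds, and both end spins of the thread at $z$ are bounded by $T$ with conditional probability at least $\frac12$. Given such end spins, Proposition \ref{mono}(a) shows that the middle edge is closed with probability at least $\psi_\ell^T(\beta J)$. Thus $X_z=1$ with conditional probability at least $p$, and $(X_z)$ dominates independent marks. The left-hand side of \eqref{goal} is therefore at most the probability that some self-avoiding path $\pi$ in $\gamma$ joins $B_{r-1}$ to $B_{m+1}^c$ and avoids the middle edges of all marked regular threads.

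\emph{Step 2: irregular cells.} We absorb these into the additional density $\epsilon$. For $k\geq1$, let $\Delta_{i,k}$ be the union of the cells $Q_j$ with $\|j-i\|\leq k$. Take a Poisson process $\gamma^\circ$ of density $\lambda$ and Poisson processes $\gamma_{i,k}$ in $\Delta_{i,k}$ of density $\epsilon2^{-k}(2k+1)^{-d}$, all independent. Their union $\gamma''$ is Poisson of density $\lambda_c+2\epsilon$.

Say that $\Delta_{i,k}$ is \emph{filled} if $\gamma_{i,k}$ has a point in each of its subcells. This has probability at least $\exp(-Ck^{d+1}\log(1/\epsilon))$. For a Poisson variable $N$ of mean $\lambda$ and large $C_1$, the latter exceeds $e^{-M2^{k-1}}\geq\PP(N>M2^{k-1})$ for every $k\geq1$. We can therefore construct independent copies $\tilde N_i$ of $N$, independent of $\gamma^\circ$, such that $\tilde N_i>M2^{k-1}$ implies that $\Delta_{i,k'}$ is filled for some $k'\geq k$.

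Call $Q_i$ \emph{heavy} if $\tilde N_i>M$. In a heavy cell let $\gamma$ consist of $\tilde N_i$ new uniform points. In any other cell let $\gamma$ be a subset of $\gamma^\circ$ distributed as the Poisson process conditioned to have at most $M$ points. This is possible because the conditioned number of points is stochastically smaller. Then $\gamma$ is Poisson of density $\lambda$, and $\gamma\subset\gamma''$ outside the heavy cells. Each heavy cell lies in a filled box together with all cells touching it. Each cell that is not $M$-regular for $\gamma$ lies in a filled box.

Use the same marks for $\gamma$ and $\gamma''$, and let $\pi$ be as in Step 1. Replace each of its vertices in a heavy cell by a point of $\gamma''$ in the same subcell. Replace each edge at such a vertex by a path of $\gamma''$ inside a filled box. After erasing loops we get a path in $\gamma''$ from $B_r$ to $B_m^c$.

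Suppose that this path uses the middle edge of a marked thread of $\gamma''$. It then contains the whole thread. Points of $\gamma''$ in filled boxes have at least three neighbors, so the inner vertices lie outside all filled boxes. Consequently all edges of the thread belong to $\pi$, and the inner vertices lie in $M$-regular cells and have no neighbors in heavy cells. So it is a marked regular thread of $\gamma$, a contradiction. This proves \eqref{goal}, and with it Lemma \ref{low}. \qed

\subsection{Proof of Corollary \ref{cor}}

(a) Let $s<\infty$. A sequence with $J_0\in(\phi_0,\phi^*]$ and all other entries equal to $\phi^*$ belongs to $\mathcal J$. Hence $W(\beta)\geq(1+e^{2\beta\phi_0s^2})^{-1}$. On the other hand, $W(\beta)\leq w_1(K)$ for the constant coupling $K=\beta\phi_0$. If $\sigma_0\sigma_1\leq0$, the exponent of the free chain $I_1$ is at most
\[
K(s\xi_0+s\xi_1-\xi_0\xi_1)\leq Ks^2,
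\]
whereas its normalizing constant is $e^{3Ks^2+o(K)}$. Thus $\log W(\beta)\sim-2\phi_0s^2\beta$. If $s=\infty$, we condition the spins on large intervals, which increases $w_1$, and get $\beta^{-1}\log W(\beta)\to-\infty$. In both cases the claim follows from \eqref{asy}.

(b) For $t\in[0,\infty)^{I_k}$ let $F_k(t)=\sum_jt_j^u-\sum_jt_jt_{j+1}$, the second sum being over the bonds inside $I_k$. Put
\begin{equation}\label{tau}
\tau_{u,k}=\min(F_k+2t_0t_1)-\min F_k,\qquad\tau_u=\lim_{k\to\infty}\tau_{u,k}.
\end{equation}
The largest coordinate of either minimizer satisfies $ut^{u-1}\leq2t$. So the minimizers lie in $[0,1]^{I_k}$, and $\tau_{u,k}\leq2$. Also $\tau_{u,0}>0$.

Consider a constant coupling $K\to\infty$, and let $k=O(\log^2K)$. By Proposition \ref{peak}, both integrals in \eqref{ratio} for the free chain $I_k$ may be restricted to $\max_j\xi_j\leq CK^{1/(u-2)}$, at the cost of a factor $e^{O(k+1)}$. Substitute $\xi=(K/g)^{1/(u-2)}t$. The lower-order terms of $\mathcal V$ contribute $O(K)$ per site, and Laplace's method gives
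\[
-\log\psi_k^0(K)=(\tau_{u,k}+o(1))\,g^{-2/(u-2)}K^{u/(u-2)} .
\]
Since $\psi_k^0$ decreases in $k$, the sequence $\tau_{u,k}$ is non-decreasing. So $\tau_u$ exists and lies in $(0,2]$. By Lemma \ref{chain}, $\psi_\ell^0((1+\delta)K)\leq w(K)\leq\psi_\ell^0(K)$ for large $K=\beta\phi_0$. As $\delta$ is arbitrary,
\[
-\log W(\beta)\sim\tau_ug^{-2/(u-2)}(\phi_0\beta)^{u/(u-2)},
\]
and \eqref{asy} completes the proof. \qed

\section{Appendix: Proofs of Propositions \ref{lss}, \ref{holes} and \ref{ag}}

\subsection{Proof of Proposition \ref{lss}}

As in \cite{LSS}, we add noise. Let $Z_i=X_i\vee X_i'$, where the $X'_i$ are independent Bernoulli variables of parameter $\epsilon'=8D\epsilon\leq1/(4D)$, independent of $X$. Consider events
\[
F=\{Z=0\text{ on }S_0,\ Z=1\text{ on }S_1\},
\]
where the points of $S_1$ are at mutual distances greater than $2k$. We claim that $\PP(X_i=1\mid F)\leq1/(4D)$ for $i\notin S_0\cup S_1$, and that this probability is at most $2\epsilon$ if no point of $S_1$ is within distance $k$ of $i$.

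We use induction on $|S_0|$. Write $F=F'\cap F_0\cap F_1$, where $F_0$ and $F_1$ are the constraints $Z=0$ and $Z=1$ within distance $k$ of $i$, and $F'$ contains the others. The event $F_1$ involves at most one site, so $\PP(F_1\mid F')\geq\epsilon'$. If $F_0$ is non-trivial, the induction hypothesis applies to $F'\cap F_1$ and gives
\[
\PP(F_0\mid F'\cap F_1)\geq1-D\big(1/(4D)+\epsilon'\big)\geq\tfrac12 .
\]
Hence $\PP(X_i=1\mid F)\leq2\epsilon/\PP(F_1\mid F')$, which proves the claim.

Now reveal the $Z_i$ in a fixed order, skipping each site that is within distance $2k$ of a revealed $1$. A revealed variable equals $1$ with conditional probability at most $\epsilon'+2\epsilon\leq10D\epsilon$. So we can construct $Y$ with $Y_i\geq Z_i$ at the revealed sites. A site with $X_i=1$ is either revealed as a $1$ or skipped. \qed

\subsection{Proof of Proposition \ref{holes}}

Let $f$ be the indicator of the connection event and $\theta(\lambda,p)=\EE f$. Call $x$ \emph{pivotal} if $f(\gamma)=0$ and $f(\gamma\cup x)=1$. Let $\Delta_j$ be the box emptied when $Y_j=1$. Let $\PP_t$ be the law in which the density in $\Delta_j$ is lowered to $t\leq\lambda$, so that $d\PP_t/d\PP\leq e^{\lambda|\Delta_j|}$. For $p\leq\frac12$, Russo's formulas give
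\begin{align*}
-\partial_p\theta&\leq2\sum_j\EE[f(\gamma)-f(\gamma\setminus\Delta_j)]\\
&=2\sum_j\int_0^\lambda\!\!\int_{\Delta_j}\PP_t(x\text{ is pivotal})\,dx\,dt\leq e^{CR^d}\partial_\lambda\theta .
\end{align*}
After enlarging $C$, the function $\theta$ is non-decreasing along the segment from $(\lambda_c+\epsilon/2,0)$ to $(\lambda_c+\epsilon,p)$. At the starting point it is at least the probability that $B_1$ meets an infinite component, which is positive. \qed

\subsection{Proof of Proposition \ref{ag}}

Put $R=1000d\ell$ and $U=\{x:r+3R<|x|<m-3R\}$. Lower the density in $U$ from $\lambda_c+2\epsilon$ by $t\in[0,3\epsilon]$, and let $\theta(t,p)$ be the resulting connection probability in the cut graph. Pivotal points are defined as above. An eligible site is pivotal if the connection holds when it is unmarked and fails when it is marked. We show that, for $x\in U$ and $p\leq\frac12$,
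\begin{equation}\label{piv}
\PP(x\text{ is pivotal})\leq e^{CR^d}\sum_{|z-x|\leq2R}\PP(z\text{ is pivotal}).
\end{equation}
Integrating over $U$ gives $-\partial_t\theta\leq e^{C\ell^d}(-\partial_p\theta)$. Under the hypothesis of the proposition, with a larger $C$, we then have $\theta(0,p)\leq\theta(3\epsilon,0)$. The right-hand side tends to zero as $m\to\infty$, since the density in $U$ is subcritical.

\emph{Step 1: erasing marks.} Let $F$ be the event that $x$ is pivotal and $B_{2R}(x)$ contains no marked site. This ball contains at most $C$ sites. If $x$ is pivotal, erase their marks one by one. Either some site is pivotal at some stage, or we arrive in $F$. Since $p\leq\frac12$,
\[
\PP(x\text{ is pivotal})\leq C\,\PP(F)+C\sum_{|z-x|\leq2R}\PP(z\text{ is pivotal}).
\]

\emph{Step 2: reduction to a construction.} Let $B=B_R(x)$, let $z$ be a site nearest to $x$, and let $\tilde\gamma$ be an independent copy of $\gamma\cap B$. On $F$ we shall find $\gamma_0\subset\gamma\cap B$, with $|\gamma_0|\leq CR^d$, such that the following has conditional probability at least $e^{-CR^d}$: the configuration $\tilde\gamma$ has at most $CR$ points, and $z$ is pivotal for $(\gamma\setminus B)\cup\gamma_0\cup\tilde\gamma$.

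This suffices. Indeed, let $G$ be the indicator that $z$ is pivotal and $B$ contains at most $CR^d$ points. By the Mecke formula,
\[
e^{-CR^d}\PP(F)\leq\EE\sum_{\gamma_0\subset\gamma\cap B}G\big((\gamma\setminus B)\cup\gamma_0\cup\tilde\gamma\big)=\EE\big[2^{|\gamma\cap B|}G(\gamma)\big],
\]
and \eqref{piv} follows.

\emph{Step 3: two tips.} On $F$, changes inside $B$ do not affect the marked threads. The clusters of $B_r$ and of $B_m^c$ in the cut graph are disjoint, and each contains a neighbor of $x$. Let $\pi$ and $\pi'$ be shortest paths in the cut graph from these two sets to a neighbor of $x$. Move the origin to $x$. In $B_{R+1}$ no edge is cut. So there the two paths are at distance greater than $1$ from each other, and each has at most two points in a subcell.

Let $y'$ be the first point of $\pi'$ in $B_{R-5}$, and let $\tilde y$ be the first point of $\pi$ with $|\tilde y|<|y'|$. There are two cases.
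\begin{itemize}
\item[(i)] If $|\tilde y|\geq|y'|-\frac23$, put $y=\tilde y$.
\item[(ii)] Otherwise let $y$ be the predecessor of $\tilde y$. Then $|y'|\leq|y|<|y'|+\frac13$.
\end{itemize}
Stop the paths at $y$ and $y'$, and let $\gamma_0$ be the set of their points in $B$. Every point of $\gamma_0$ other than $y$ has norm at least $|y'|$.

We choose inward unit vectors $e,e'$ such that
\begin{equation}\label{cone}
\langle o-y,e\rangle\leq0.45\,|o-y|\qquad\text{for all }o\in\pi'\cap B_{100}(y),
\end{equation}
and such that the same holds for $y',e',\pi$. Put $\mathbf n=-y'/|y'|$. For $o$ at a bounded distance from $y'$ we have $\langle o-y',\mathbf n\rangle=|y'|-|o|+O(1/R)$, and we omit such errors in the ratios below.

If $|y-y'|>1000$, take $e=-y/|y|$ and $e'=\mathbf n$. The ratios of the scalar products to the distances in \eqref{cone} are then at most $\frac13$. If $|y-y'|\leq1000$, let $\mathbf t$ be the direction of the component of $y-y'$ orthogonal to $\mathbf n$, and take
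\[
e=\mathbf n\cos\vartheta+\mathbf t\sin\vartheta,\qquad e'=\mathbf n\cos\vartheta-\mathbf t\sin\vartheta .
\]
In case (i), let $\sin\vartheta=0.4$. The ratios are at most $0.4$, except possibly the one for $o=y$ seen from $y'$. That one is at most $\frac23-0.4\frac{\sqrt5}3<0.4$. In case (ii), let $\sin\vartheta=0.1$, so that all ratios are at most $\frac13+0.1$. This gives \eqref{cone} for large $R$. Note that $\langle y-y',e-e'\rangle\geq0$ and $|e-e'|\geq0.2$ in both cases.

\emph{Step 4: inserting a thread.} Let $h=1-\eta$, and add two arms $y_j=y+jhe$ and $y'_j=y'+jhe'$, $1\leq j\leq90$. They lie in $B_{R-4}$. For $o$ as in \eqref{cone},
\[
|y_j-o|^2\geq|o-y|^2+(jh)^2-0.9\,jh|o-y|\geq1.1\,jh|o-y|>1.08,
\]
and similarly for $y_j'$. If $|y-y'|\leq1000$ and $j\geq k\geq1$, expanding the square gives, with $y_0=y$,
\[
|y_j-y'_k|^2\geq|y_{j-k}-y'|^2+jkh^2|e-e'|^2>1.03 .
\]
The case $k\geq j$ is symmetric. Thus each arm is at distance more than $1+\eta$ from the other arm and from the other path. The ends of the arms are more than $17$ apart and lie in $B_{|y'|-70}$.

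The ball $B_{|y'|-1}$ contains no point of $\gamma_0$. Choose any tuple satisfying \eqref{thread}. It lies in $B_{R/10}$, and such tuples form a set of volume at least $e^{-C\ell}$. Prolong it at both ends by ten steps of length $h$ parallel to the first axis, away from $x_0$. The added points are at distance more than $1+\eta$ from the inner vertices.

Join the two free ends to the ends of the two arms by curves of length at most $CR$ in $B_{|y'|-10}$. We choose each curve at distance more than $2$ from the tuple, and from the other curve together with its arm and prolongation. For this, first lead the two curves apart to antipodal points, and then turn them together around the origin while moving inward. Place points along the curves with spacing at most $h$.

All the required adjacencies and separations persist if each new point outside the tuple is moved by less than $\eta/10$. There are at most $CR$ new points. So $\tilde\gamma$ is exactly a configuration of this form with probability at least $e^{-CR^d-CR\log R}$, which is at least $e^{-C'R^d}$.

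In the resulting configuration the tuple is a thread at $z$. If $z$ is unmarked, the new points join $\pi$ to $\pi'$. If $z$ is marked, they split into two groups with no edge between them in the cut graph. Among the old points, one group is adjacent only to $\pi$ and the other only to $\pi'$. Since $\pi$ and $\pi'$ lay in disjoint clusters, the connection fails. Hence $z$ is pivotal, as required in Step 2. \qed

\end{document}
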